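\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\g}{\mathfrak g}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ad}{\operatorname{Ad}}
\begin{document}
\title{Infinite words of polynomial arithmetical complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The arithmetical complexity of an infinite word counts the words of length $n$ read in it along arithmetic progressions. We prove that a uniformly recurrent word of arithmetical complexity $O(n^s)$ has the same factors as a coding of an inverse limit of nilsystems of dimension at most $s/3$. This bound is sharp. In particular, complexity $o(n^3)$ is possible only for Toeplitz languages, and complexity $o(n^6)$ only for codings of rotations of groups of dimension at most one. For arbitrary words, the corresponding statement holds for every ergodic measure. We also find the exact order of growth of the number of words coding polynomial orbits on a nilmanifold, which extends the cubic count of rotation words with a given interval.
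\end{abstract}

\section{Introduction}
An {\it arithmetical factor} of an infinite word $w=w_0w_1\cdots$ over a finite alphabet $A$ is a word
\[w_kw_{k+d}\cdots w_{k+(n-1)d},\qquad k\geq 0,\ d\geq 1.\]
The number $a_w(n)$ of such words of length $n$ is the {\it arithmetical complexity} of $w$, introduced by Avgustinovich, Fon-Der-Flaass and Frid \cite{aff}.

When $w$ is Sturmian, its arithmetical factors are rotation words: they code rotations of the circle by all angles with respect to one interval. Cassaigne and Frid \cite{cf,fr_low} proved that their number is $\Theta(n^3)$. Frid and Jamet \cite{fj} then let the interval vary and obtained an exact formula, of order $n^4$, for the number of all binary rotation words.

The converse problem is to describe the words which have few arithmetical factors. Low subword complexity is not enough, since the Thue--Morse word has $a_w(n)=2^n$ \cite{aff}. Frid \cite{fr_lin} solved the problem for uniformly recurrent words and linear growth: up to the set of factors, only Toeplitz words of a special form occur. For faster growth there are families of Toeplitz examples \cite{fr_gr,cfp} and, for automatic words, a formula for the exponential rate due to Konieczny and M\"ullner \cite{km}. To our knowledge, no description was available even for quadratic growth.

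In this paper, we prove a structure theorem for polynomial growth of any degree. As in Gromov's theorem on groups, polynomial growth comes from a nilpotent Lie group, and the degree bounds a weighted dimension of that group. The smallest nontrivial case is that of rotation words.

We use the theory of characteristic factors of Host and Kra \cite{hk} and Ziegler \cite{z2}, and its topological version by Glasner, Huang, Shao, Weiss and Ye \cite{ghswy}. These results readily reduce words of subexponential arithmetical complexity to inverse limits of nilsystems, but with no bound on the dimension and no regularity of the coding. The new ingredient is a sharp lower bound for the number of words which holds for an arbitrary measurable coding. The closest earlier estimates concern ordinary complexity: Host, Kra and Maass \cite{hkm} found the topological complexity of nilsystems, and Adamczewski and Konieczny \cite{ak} bounded the subword complexity of bracket words by a polynomial.

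\section{Main statement}
A {\it filtered group} is a connected, simply connected nilpotent Lie group $G$ with closed connected subgroups $G=G_0=G_1\supseteq G_2\supseteq\cdots$, eventually trivial, such that $[G_i,G_j]\subseteq G_{i+j}$. We denote their Lie algebras by $\g_j$ and put
\[D=\sum_{j\geq0}\dim G_j,\qquad Q=\sum_{j\geq0}(j+1)\dim G_j .\]
We call $Q$ the {\it weight} of $G$. The {\it polynomial maps}
\[h(t)=\exp(X_0+tX_1+t^2X_2+\cdots),\qquad X_j\in\g_j,\]
form under pointwise multiplication a simply connected nilpotent Lie group $P=P(G)$ of dimension $D$. Its two-sided Haar measure $\vol$ is Lebesgue measure in the coordinates $X_j$.

Let $\Lambda$ be a lattice in $G$. A closed connected subgroup $M$ is {\it rational} if $M/(M\cap\Lambda)$ is compact. If all $G_j$ are rational, $G/\Lambda$ is a {\it filtered nilmanifold}. A colouring $F:G/\Lambda\to A$ is {\it tame} if the level sets of $X\mapsto F(\exp(X)\Lambda)$ are semialgebraic in every cube of $\g_0$. A {\it nil-word of weight $Q$} is an infinite word
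\[v_i=F_{i\bmod m}(h(i)\Lambda),\]
where $h\in P$ and $F_0,\ldots,F_{m-1}$ are tame colourings of a filtered nilmanifold of weight $Q$. Here are some examples.

{\small
\begin{center}
\begin{tabular}{l|c}
words & weight\\ \hline
periodic words & $0$\\
rotation words & $3$\\
codings of rotations of the torus $\R^\delta/\Z^\delta$ & $3\delta$\\
codings of polynomials of degree $r\geq1$ modulo 1 & $(r+1)(r+2)/2$\\
codings of translations of the Heisenberg nilmanifold & $12$
\end{tabular}
\end{center}}

An $r$-step {\it nilsystem} is a translation of a compact quotient $H/\Gamma$, where $H$ is an $r$-step nilpotent Lie group, not necessarily connected, and $\Gamma$ is discrete. We denote by $X_w$ the set of bi-infinite words all of whose factors occur in $w$. The letter $T$ stands for the shift, and for the transformation of any other system.

\begin{theorem}\label{t:main}
Let $w$ be an infinite word with $\liminf a_w(n)/n^s<\infty$, and let $\mu$ be an ergodic invariant probability measure on $X_w$. There is an integer $Q$, $0\leq Q\leq s$, with the following properties.
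\begin{enumerate}
\item We have $a_w(n)\geq cn^Q$ for some $c>0$ and all $n$.
\item For $\mu$-almost every $u$ and every $\varepsilon>0$, the word $u_0u_1\cdots$ differs from some nil-word of weight $Q$ on a set of density less than $\varepsilon$.
\item The system $(X_w,\mu,T)$ is isomorphic to an inverse limit of nilsystems of dimension at most $Q/3$. If $Q>0$, they are $r$-step for some $r\geq 1$ with $(r+1)(r+2)/2\leq Q$.
\end{enumerate}
\end{theorem}

For uniformly recurrent words, no measure is needed. We say that $u$ is a {\it coding} of a topological system if there are disjoint open sets $(U_a)_{a\in A}$ and a point $y$ with $T^iy\in U_{u_i}$ for all $i$. A word is {\it Toeplitz} if each position belongs to an infinite arithmetic progression on which the word is constant; periodic words are included.

\begin{theorem}\label{t:ur}
Let $w$ be uniformly recurrent and $\liminf a_w(n)/n^s<\infty$. Then $w$ has the same factors as a coding $u$ of an inverse limit of minimal nilsystems of dimension at most $s/3$. Moreover,
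\begin{enumerate}
\item if $\liminf a_w(n)/n^3=0$, then $u$ is Toeplitz;
\item if $\liminf a_w(n)/n^6=0$, then $u$ codes a rotation of a compact abelian group of dimension at most one.
\end{enumerate}
\end{theorem}

The direct product of $\delta$ Sturmian words whose slopes, together with 1, are rationally independent codes a minimal rotation of $\R^\delta/\Z^\delta$ and has arithmetical complexity $O(n^{3\delta})$. So the bound $s/3$ and both thresholds are sharp. The next theorem shows that the weight is the right exponent on every nilmanifold.

\begin{theorem}\label{t:count}
Let $F$ be a Borel colouring of a filtered nilmanifold $G/\Lambda$ of weight $Q$. Let $N_F(n)$ be the number of words $F(h(0)\Lambda)\cdots F(h(n-1)\Lambda)$, $h\in P$.
\begin{enumerate}
\item If no nontrivial one-parameter subgroup of $G$ preserves $F$ almost everywhere, then $N_F(n)\geq cn^Q$ for some $c>0$.
\item If $F$ is tame, then $N_F(n)=O(n^Q)$. Every nil-word of weight $Q$ has arithmetical complexity $O(n^Q)$.
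\end{enumerate}
\end{theorem}

The non-periodic words of linear arithmetical complexity \cite{fr_lin} have $Q=0$. They show that the approximation and the inverse limit in Theorem \ref{t:main} cannot be removed, and that $a_w(n)$ can grow faster than $n^Q$.

We prove the general lower bound in Section \ref{s:low} and deduce Theorem \ref{t:count} in Section \ref{s:count}. The last three sections prove Theorems \ref{t:main} and \ref{t:ur}.

\section{A lower bound for the number of words}\label{s:low}
We identify the letters with the standard basis vectors of $\R^A$.

\begin{proposition}\label{p:low}
Let a filtered group $G$ act continuously on a compact metric space $Y$, and let $f$ be a Borel map from $Y$ to the convex hull of $A$. Let $(\xi_i,V_i)$, $i\geq0$, be pairwise independent random elements of $Y\times A$. Suppose that the law of $\xi=(\xi_i)$ is invariant under the action $(h\xi)_i=h(i)\xi_i$ of $P$. Put
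\[e_i(g)=\E\|V_i-f(g\xi_i)\|^2,\]
and suppose that, as $t\to\infty$,
\begin{equation}\label{e:avg}
\frac1t\sum_{i<t}e_i(h(i/t))\longrightarrow\int_0^1e(h(x))\,dx
\end{equation}
uniformly on compact subsets of $P$, where $e$ is continuous and has a strict local minimum at $1\in G$. Let $N(n)$ be the number of values which $V_0\cdots V_{n-1}$ takes with positive probability. Then, for some $c>0$,
\begin{enumerate}
\item[(a)] $N(n)\geq cn^{Q-D}$;
\item[(b)] if $V_i=f(\xi_i)$ almost surely for all $i$, then $N(n)\geq cn^Q$.
\end{enumerate}
\end{proposition}

For rotation words $f(x+i\alpha)$, part (a) corresponds to recovering $\alpha$ from the word up to $1/n$. Part (b) gains a further factor $n$ in each of the two parameters. Both parts work scale by scale, as in the classical chaining method of probability theory. We assume that $G$ is nontrivial.

\subsection*{Coarse scales}
Let $|g|$ be the distance from $g$ to $1$ in a right-invariant Riemannian metric on $G$. For $h\in P$ put
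\[|h|_t=\max_{0\leq x\leq t}|h(x)|,\quad U_t(\rho)=\{h:|h|_t\leq\rho\},\quad E_t(h)=\frac1t\sum_{i<t}e_i(h(i)).\]
The function $|\cdot|_t$ is symmetric and subadditive. For fixed $t$, the sets $U_t(\rho)$ form a basis of compact neighbourhoods of $1$. The automorphism $h(x)\mapsto h(tx)$ takes $U_t(\rho)$ to $U_1(\rho)$, so
\begin{equation}\label{e:vol}
\vol U_t(\rho)=t^{-(Q-D)}\vol U_1(\rho).
\end{equation}

Choose $\rho_0>0$ so that $e(g)>e(1)$ for $0<|g|\leq\rho_0$. Choose $0<\rho\leq\rho_0/2$ so that
\begin{equation}\label{e:extra}
U_{t/2}(2\rho)\subseteq U_t(\rho_0/2);
\end{equation}
by rescaling, this condition does not depend on $t$. By compactness, there is $\eta>0$ such that the integral in \eqref{e:avg} is at least $e(1)+6\eta$ when $\rho/4\leq|h|_1\leq\rho_0$. Choose $0<\theta\leq\rho$ so that $e(g)\leq e(1)+\eta$ for $|g|\leq\theta$. By \eqref{e:avg}, there is an integer $t_0$ such that for $t\geq t_0$
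\begin{align}
E_t(h)&\leq e(1)+2\eta &&\mbox{if } |h|_t\leq\theta,\label{e:near}\\
E_t(h)&\geq e(1)+5\eta &&\mbox{if } \rho/4\leq|h|_t\leq\rho_0.\label{e:far}
\end{align}

Let $\mathcal N_t$ be a maximal subset of $P$ with $|y'y^{-1}|_t>\theta$ for distinct $y,y'$. For each $z\in P$, some $y\in\mathcal N_t$ satisfies $|yz^{-1}|_t\leq\theta$. The sets $U_t(\theta/2)y$ are disjoint, so by \eqref{e:vol} at most $M$ elements of $\mathcal N_t$ satisfy $|yz^{-1}|_t\leq\rho_0$, where $M$ depends neither on $t$ nor on $z$. Increase $t_0$ so that $t_0\geq20M/\eta^2$. Since $N(n)$ is nondecreasing, it suffices to consider large $n$ of the form $2^kt_0$.

Let $q$ be a sequence in $Y$ and $v\in A^n$. We say that $z\in P$ {\it fits} $(q,v)$ if
\[\Big|\frac1t\sum_{i<t}\|v_i-f(y(i)q_i)\|^2-E_t(yz^{-1})\Big|\leq\eta\]
for all $t\in\{t_0,2t_0,4t_0,\ldots,n\}$ and all $y\in\mathcal N_t$ with $|yz^{-1}|_t\leq\rho_0$. For $q=z^{-1}\xi$ and $v=V_0\cdots V_{n-1}$, the summands are pairwise independent and lie in $[0,2]$, and their average has mean $E_t(yz^{-1})$. By Chebyshev's inequality,
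\begin{equation}\label{e:fit}
\Pr\big(z\mbox{ fits }(z^{-1}\xi,V_0\cdots V_{n-1})\big)\geq1-\sum_t\frac{M}{\eta^2t}\geq0.9 .
\end{equation}

Let $S$ be a maximal subset of $U_{t_0}(\rho/2)$ with $|z'z^{-1}|_n>3\rho$ for distinct $z,z'$. It is finite, and the sets $U_n(3\rho)z$, $z\in S$, cover $U_{t_0}(\rho/2)$. By \eqref{e:vol},
\begin{equation}\label{e:S}
\#S\geq c_1n^{Q-D}.
\end{equation}

\begin{lemma}\label{l:fit}
Let $z,z'\in S$ and $h,h'\in U_n(\rho/2)$. If $hz$ and $h'z'$ fit the same pair, then $z=z'$.
\end{lemma}
{\sc Proof.} Put $x=hz$ and $x'=h'z'$. We show that $|x'x^{-1}|_t\leq2\rho$ for $t=t_0,2t_0,\ldots,n$. For $t_0$ this is subadditivity. If it holds for $t/2$, then $|x'x^{-1}|_t\leq\rho_0/2$ by \eqref{e:extra}. Take $y\in\mathcal N_t$ with $|yx'^{-1}|_t\leq\theta$; then $|yx^{-1}|_t\leq\rho_0$. Since $x$ and $x'$ fit the same pair, \eqref{e:near} gives
\[E_t(yx^{-1})\leq E_t(yx'^{-1})+2\eta\leq e(1)+4\eta.\]
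By \eqref{e:far}, $|yx^{-1}|_t<\rho/4$, and so $|x'x^{-1}|_t\leq2\rho$. For $t=n$ we obtain $|z'z^{-1}|_n\leq3\rho$, that is, $z=z'$. \hfill$\Box$

\medskip
{\sc Proof of Proposition \ref{p:low}(a).} Let $v$ run over the $N(n)$ possible words. By \eqref{e:fit}, the invariance of the law of $\xi$, and Lemma \ref{l:fit},
\[0.9\,\#S\leq\sum_v\sum_{z\in S}\Pr\big(z\mbox{ fits }(z^{-1}\xi,v)\big)=\sum_v\sum_{z\in S}\Pr\big(z\mbox{ fits }(\xi,v)\big)\leq N(n).\]
It remains to use \eqref{e:S}. \hfill$\Box$

\subsection*{Fine scales}
Now let $V_i=f(\xi_i)$, so that $e(1)=0$. Write $W(q)=f(q_0)\cdots f(q_{n-1})$. For each $y\in P$, the word $W(y\xi)$ is almost surely one of the $N(n)$ possible words. Let $\Delta(y,z)$ be the expected Hamming distance between $W(y\xi)$ and $W(z\xi)$. Then
\[\Delta(y,z)=\tfrac n2E_n(yz^{-1})\]
is a right-invariant pseudometric on $P$. It is continuous, since $G$ preserves the law of each $\xi_i$ and so acts continuously on the corresponding space $L^2$. By pairwise independence, the variance of that Hamming distance is at most $\Delta(y,z)$.

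For $0<R\leq\eta n$, put $B(R)=\{h\in U_n(\rho/4):\Delta(h,1)\leq R\}$. This is a compact symmetric neighbourhood of $1$. By \eqref{e:far},
\begin{equation}\label{e:prod}
B(R)B(R')\subseteq B(R+R')\qquad\mbox{if }R+R'\leq\eta n.
\end{equation}
The map $h\mapsto h^4$ multiplies all coordinates $X_j$ by 4. Therefore
\begin{equation}\label{e:grow}
\vol B(4R)\geq4^D\vol B(R)\qquad\mbox{if }4R\leq\eta n.
\end{equation}

For an irregular $f$ we have no upper bound for this ratio of volumes, so nets for $\Delta$ may be too large to use. We replace them by a sparse random tree.

Let $J$ be the largest integer with $4^{J+1}\leq\eta n$, let $j_0\geq 1$ be a constant to be chosen, and put $b=4^D/2$. An {\it address} is a sequence $a=(a_{j_0},\ldots,a_J)$ of integers with $1\leq a_j\leq b$ for $j<J$ and $1\leq a_J\leq2^J$. The number of addresses is
\begin{equation}\label{e:addr}
2^Jb^{J-j_0}\geq c_2n^D.
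\end{equation}
Choose elements $x_{j,k}$ uniformly in $B(4^j)$, independently of each other and of $\xi$. The {\it nodes of level $j$} are the products
\[h_a^j=x_{j,a_j}x_{j+1,a_{j+1}}\cdots x_{J,a_J},\]
one for each tail $(a_j,\ldots,a_J)$. Put $h_a=h_a^{j_0}$. By \eqref{e:prod}, all nodes, and all quotients $y'y^{-1}$ of nodes, belong to $B(4^{J+1})$. Also
\begin{equation}\label{e:anc}
\Delta(h_a,h_a^j)\leq4^j/3.
\end{equation}
Let $K_j(a)$ be the number of nodes $y$ of level $j$ with $\Delta(y,h_a)\leq4^{j+3}$.

\begin{lemma}\label{l:tree}
We have $\E K_j(a)\leq C2^j$, where $C$ depends only on $D$.
\end{lemma}
{\sc Proof.} Consider a tail $(a'_j,\ldots,a'_J)$ different from that of $a$, and let $l$ be the largest index with $a'_l\neq a_l$. The element $x_{l,a'_l}$ occurs exactly once in $h_{a'}^jh_a^{-1}$ and is independent of the other factors. So, for $l>j+3$, this product belongs to $B(4^{j+3})$ with probability at most
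\[\vol B(4^{j+3})/\vol B(4^l)\leq4^{-D(l-j-3)},\]
by \eqref{e:grow}. For $l\leq j+3$ the last expression is at least 1. Summing over the tails gives
\[\E K_j(a)\leq1+\sum_{l=j}^{J-1}\frac{b^{l-j+1}}{4^{D(l-j-3)}}+\frac{2^Jb^{J-j}}{4^{D(J-j-3)}}\leq1+4^{3D}(2b+2^j).\qquad\Box\]

{\sc Proof of Proposition \ref{p:low}(b).} Fix $j_0$ with $2^{j_0}\geq1280\,C$. For an address $a$ and $z\in S$, call the pair $(a,z)$ {\it good} if
\begin{enumerate}
\item[(i)] $h_az$ fits $(\xi,W(h_az\xi))$;
\item[(ii)] for every $j$ and every node $y$ counted in $K_j(a)$, the Hamming distance between $W(yz\xi)$ and $W(h_az\xi)$ differs from $\Delta(y,h_a)$ by at most $4^j$;
\item[(iii)] $K_{j_0}(a)\leq10C2^{j_0}$.
\end{enumerate}
Each condition fails with probability at most $0.1$. For (i), condition on the tree and use \eqref{e:fit} and invariance. For (ii), Chebyshev's inequality and Lemma \ref{l:tree} give the bound
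\[\sum_{j\geq j_0}C2^j\cdot4^{j+3}/16^j=128\,C2^{-j_0}.\]
For (iii), use Markov's inequality. So we can fix an outcome in which at least half of the pairs are good and all words $W(h_az\xi)$ are among the $N(n)$ possible ones.

Suppose that good pairs $(a,z)$ and $(a',z')$ give the same word. By (i) and Lemma \ref{l:fit}, $z=z'$. Assume that $\Delta(h_a,h_{a'})>4^{j_0+1}$. Then there is $j$ with $j_0\leq j<J$ and
\[4^{j+1}<\Delta(h_a,h_{a'})\leq4^{j+2}.\]
By \eqref{e:anc}, the node $y=h_{a'}^j$ is counted in both $K_j(a)$ and $K_j(a')$, and
\[\Delta(y,h_a)-\Delta(y,h_{a'})>4^{j+1}-2\cdot4^j/3>2\cdot4^j.\]
But by (ii), both terms on the left are within $4^j$ of the same Hamming distance, a contradiction.

Thus $h_{a'}$ is counted in $K_{j_0}(a)$. By (iii), each word comes from at most $10C2^{j_0}$ good pairs. Now \eqref{e:S} and \eqref{e:addr} give $N(n)\geq cn^Q$. \hfill$\Box$

\section{Polynomial orbits and nil-words}\label{s:count}
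We use two standard facts on polynomial maps (see \cite{hkbook}). The elements of $P$ are exactly the maps $g_0g_1^tg_2^{\binom t2}\cdots$ with $g_j\in G_j$. For a filtered nilmanifold, $P_\Lambda=\{h\in P:h(\Z)\subseteq\Lambda\}$ is a cocompact lattice in $P$.

\medskip
{\sc Proof of Theorem \ref{t:count}.} Choose $hP_\Lambda$ according to the invariant probability measure on $P/P_\Lambda$, and put $\xi_i=h(i)\Lambda$. For $i\neq j$, the homomorphism
\begin{equation}\label{e:eval}
P\to G\times G,\qquad h\mapsto(h(i),h(j)),
\end{equation}
is onto, since $G_0=G_1=G$. So the $\xi_i$ are uniformly distributed and pairwise independent. Put $f=F$ and $V_i=F(\xi_i)$. All functions $e_i$ equal $e(g)=\|F-F\circ g\|_2^2$, which gives \eqref{e:avg}. Under the first hypothesis, the closed subgroup on which $e$ vanishes is discrete. Proposition \ref{p:low}(b) gives the lower bound.

For the upper bound, we may restrict $h$ to a fixed compact set. By \eqref{e:vol} and a packing argument, this set is covered by $O(n^{Q-D})$ sets $U_n(1)y$. Fix $y$ and write $y(i)\Lambda=k_i\Lambda$, with $k_i$ in a fixed compact subset of $G$. For $g\in U_n(1)$, the vector $\log(g(i)k_i)$ lies in a fixed cube and is a polynomial of bounded degree in the $D$ coordinates of $g$. Since $F$ is tame, the word coding $gy$ is determined by the signs of $O(n)$ polynomials of bounded degree in $D$ variables. There are $O(n^D)$ such sign patterns \cite{pr}, and hence $O(n^Q)$ words in total.

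Finally, if $h\in P$, then $t\mapsto h(k+dt)$ belongs to $P$. So an arithmetical factor of a nil-word is determined by $k\bmod m$, $d\bmod m$, and a word of the tame colouring $(F_0,\ldots,F_{m-1})$. \hfill$\Box$

\section{Properties of nilsystems}
The following three statements are known. A general reference is the book \cite{hkbook}.

\begin{claim}[\cite{hk,z2}]\label{c:hk}
An ergodic system $(X,\mu,T)$ has an increasing sequence of factors $X_k$ which are nilsystems, with inverse limit $Z$, such that for all $n$ and all bounded $\phi_0,\ldots,\phi_{n-1}$ the limit
\begin{equation}\label{e:fj}
\lim_{N\to\infty}\frac1N\sum_{d=1}^N\int\prod_{i<n}\phi_i(T^{id}x)\,d\mu(x)
\end{equation}
exists and does not change when each $\phi_i$ is replaced by $\E(\phi_i\mid Z)$. Since an ergodic joining of finitely many nilsystems is a nilsystem, $X_k$ may be required to lie above the $k$th term of any given sequence of nilsystem factors.
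\end{claim}

\begin{claim}[\cite{parry,bhk,hkbook}]\label{c:pres}
An ergodic nilsystem can be written as $H/\Gamma$, $Tx=\tau x$, where $H$ acts faithfully and is generated by $\tau$ and its identity component $H^0$. For $j\geq2$, the terms $H_j$ of the lower central series are closed and connected, and $H_j/(H_j\cap\Gamma)$ is compact. A factor map between two such systems agrees almost everywhere with a continuous map, equivariant under a continuous surjective homomorphism $H\to H'$ which takes $\tau$ to $\tau'$.
\end{claim}

The {\it filtered group of the nilsystem} is the universal cover $G$ of $H^0$, where $G_j$ for $j\geq2$ is the connected subgroup covering $H_j$. A factor map induces homomorphisms of $G_j$ onto $G'_j$, and so of $P(G)$ onto $P(G')$.

\begin{claim}[\cite{z1,bhk}]\label{c:hp}
The sequences $i\mapsto g_0g_1^ig_2^{\binom i2}\cdots$, with $g_0,g_1\in H$ and $g_j\in H_j$ for $j\geq2$, form a group. For an ergodic nilsystem, \eqref{e:fj} is the integral of $\prod\phi_i(x_i)$ against a probability measure on sequences $(x_i)$ which is invariant under this group, and in particular under $P(G)$.
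\end{claim}

We need two more facts of a standard kind, and include their proofs.

\begin{lemma}\label{l:cover}
Let an ergodic nilsystem have filtered group $G$ and $m$ components. There are a filtered nilmanifold $G/\Lambda$ and $G$-equivariant finite coverings $\kappa_\ell$, $\ell\in\Z/m\Z$, of the components by $G/\Lambda$, such that every orbit has the form $T^ix=\kappa_{\ell+i}(h(i)\Lambda)$ with $h\in P(G)$.
\end{lemma}
{\sc Proof.} The group $H/H^0\Gamma$ is cyclic of order $m$, so there is $\gamma\in\Gamma\cap\tau^mH^0$. We find $\beta\in\tau H^0$ with $\beta^m=\gamma$ by successive corrections along the series $H^0\supseteq H_2\supseteq H_3\supseteq\cdots$, starting from $\beta=\tau$. If $\beta^{-m}\gamma$ lies in one term of the series, multiply $\beta$ by an $m$th root of this element in that connected group. Each term is central in $H$ modulo the next one, so the new error lies in the next term.

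The nilpotent group $\langle\Gamma,\beta\rangle$ has finitely many generators, each with a power in $\Gamma$. So $\Gamma$ has finite index in it, and the $m$ groups $\beta^\ell\Gamma\beta^{-\ell}$ are commensurable. Let $\Lambda$ be the preimage in $G$ of their intersection, and put $\kappa_\ell(g\Lambda)=g\beta^\ell\Gamma$. The groups $G_j$ are rational by Claim \ref{c:pres}. For $g\in H^0$,
\[T^i(g\beta^\ell\Gamma)=(\tau^ig\beta^{-i})\beta^{\ell+i}\Gamma.\]
The sequence in parentheses belongs to the group of Claim \ref{c:hp} and has values in $H^0$. So it lifts to $P(G)$. \hfill$\Box$

\begin{lemma}\label{l:stab}
Let $f$ be a bounded measurable vector function on $G/\Lambda$. The identity component $L$ of the group $\{g:f\circ g=f\mbox{ a.e.}\}$ is normal and rational.
\end{lemma}
{\sc Proof.} Let $M$ be the smallest rational subgroup containing all conjugates of $L$. It is normalized by $\Lambda$, and hence by $G$, in which $\Lambda$ is Zariski dense. There are countably many rational subgroups $M'\subsetneq M$, and for each of them $\{g:g^{-1}Lg\subseteq M'\}$ is a proper algebraic subset of $G$. So, for almost every $g$, the group $g^{-1}Lg$ lies in none of them. It then has dense image in the maximal factor torus of $M/(M\cap\Lambda)$, and by Green's theorem \cite{agh} it acts ergodically on $M/(M\cap\Lambda)$. In other words, $L$ is ergodic on almost every orbit $Mg\Lambda$. Hence $f$ is $M$-invariant, and $L=M$. \hfill$\Box$

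\section{The case of an ergodic measure}
In this section we prove Theorem \ref{t:main}. Apply Claim \ref{c:hk} to $(X_w,\mu,T)$. By Claim \ref{c:pres}, we can regard $Z$ as the topological inverse limit of the $X_k$. Let $\pi:X_w\to Z$ be the factor map, $\nu$ the measure on $Z$, and $G^k$ the filtered group of $X_k$.

\begin{lemma}\label{l:meas}
There is a Borel map $F:Z\to A$ with $u_0=F(\pi u)$ almost everywhere. So $\pi$ is an isomorphism, and the functions $F\circ T^i$, $i\in\Z$, generate the $\sigma$-algebra of $Z$ modulo null sets.
\end{lemma}
{\sc Proof.} Put $F=\E(u_0\mid Z)$; its values are probability vectors. Consider the limit law of $(\pi T^{id}u,u_{id})_{i<n}$, where $u$ has law $\mu$ and $d$ is uniform in $[1,N]$. By Claim \ref{c:hk}, given the first coordinates $x_i$, the letters are independent with laws $F(x_i)$. These letters form an arithmetical factor of $w$. Comparing entropies, we get
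\[\log a_w(n)\geq n\int\operatorname{Ent}(F)\,d\nu,\]
where $\operatorname{Ent}$ is the Shannon entropy. By the growth assumption, the integral vanishes. So $F$ takes its values in $A$ almost everywhere. \hfill$\Box$

\medskip
Let $X_k$ have $m_k$ components. The sets of components have as inverse limit an odometer $\Omega$, possibly finite, on which $T$ acts as $\omega\mapsto\omega+1$. A point $\omega$ selects a component $C_k(\omega)$ of each $X_k$. Let $\nu_\omega$ be the inverse limit of the Haar measures on these components. The measures $\nu_\omega$ disintegrate $\nu$ over $\Omega$.

\begin{lemma}\label{l:proc}
For almost every $\omega$ there is a random sequence $(\xi_i)_{i\geq0}$ in $Z$ such that
\begin{enumerate}
\item the $\xi_i$ are pairwise independent, and $\xi_i$ has law $\nu_{\omega+i}$;
\item the projection of the sequence to each $X_k$ has a $P(G^k)$-invariant law;
\item every word $F(\xi_0)\cdots F(\xi_{n-1})$ is almost surely an arithmetical factor of $w$.
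\end{enumerate}
\end{lemma}
{\sc Proof.} Take $x$ with law $\nu(\,\cdot\mid C_k(\omega))$, and $d$ uniform among the integers in $[1,N]$ congruent to 1 modulo $m_k$. Let $\lambda_k$ be a weak limit point, as $N\to\infty$, of the laws of $(T^{id}x,F(T^{id}x))_{i\geq0}$. Let $(\xi_i,V_i)_{i\geq0}$ have as its law a weak limit point of the $\lambda_k$. The words $V_0\cdots V_{n-1}$ are almost surely arithmetical factors of $w$.

The $i$th marginal of $\lambda_k$ is the law of $(x,F(x))$ under $\nu(\,\cdot\mid C_k(\omega+i))$. By martingale convergence, for almost every $\omega$ and all $i$ it tends to the law of $(x,F(x))$ under $\nu_{\omega+i}$. So $\xi_i$ has law $\nu_{\omega+i}$, and $V_i=F(\xi_i)$.

The projection of $\lambda_k$ to sequences in $X_k$ is the measure of Claim \ref{c:hp} conditioned on the clopen set $\{x_0\in C_k(\omega),\ x_1\in C_k(\omega+1)\}$. The connected group $P(G^k)$ preserves this set, and hence the conditional measure. For $l\leq k$, the projection to $X_l$ is therefore $P(G^l)$-invariant. This passes to the limit.

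Finally, let $i\neq j$. By \eqref{e:eval}, the projection of $(\xi_i,\xi_j)$ to $C_k(\omega+i)\times C_k(\omega+j)$ has a $G^k\times G^k$-invariant law, which must be the product of the Haar measures. This holds for all $k$, so $\xi_i$ and $\xi_j$ are independent. \hfill$\Box$

\medskip
Put $f_k=\E(F\mid X_k)$, and let $L^k$ be the identity component of the stabilizer of $f_k$ in $G^k$. Lemma \ref{l:stab}, applied to the function $(f_k\circ\kappa_\ell)_\ell$, shows that $L^k$ is normal and rational. So the orbit space $Y_k=L^k\backslash X_k$ is a finite union of nilmanifolds, and we regard $f_k$ as a function on it. The group $\bar G^k=G^k/L^k$, with the image filtration, acts on $Y_k$.

\begin{lemma}\label{l:dim}
We have $\dim\bar G^k\leq s$ for all $k$.
\end{lemma}
{\sc Proof.} We apply Proposition \ref{p:low}(a) to $\bar G^k$, $Y_k$ and $f_k$, with the projections of the $\xi_i$ and with $V_i=F(\xi_i)$. Writing $\bar x$ for the projection of $x\in Z$, put
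\[e^\omega(g)=\int\|F(x)-f_k(g\bar x)\|^2\,d\nu_\omega(x).\]
These functions are continuous and bounded by 2, and $e_i=e^{\omega+i}$. By orthogonality, their mean over $\omega$ is
\[e(g)=\|F-f_k\|_2^2+\|f_k-f_k\circ g\|_2^2 .\]
The stabilizer of $f_k$ in $\bar G^k$ is discrete, so $e$ has a strict local minimum at $1$.

Let us check \eqref{e:avg} for almost every $\omega$. Let $K$ run over a sequence of compact balls exhausting $\bar G^k$. By the ergodic theorem in the separable Banach space $C(K)$, the averages of $e^{\omega+i}$ converge to $e$ uniformly on $K$. The averages of their moduli of continuity on $K$, at any rational scale, converge to the mean modulus. The mean modulus tends to zero with the scale, by dominated convergence. Now a compact subset of $P(\bar G^k)$ is bounded and equicontinuous on $[0,1]$. Cutting $[0,1]$ into finitely many short intervals and replacing $h$ by a constant on each of them, we obtain \eqref{e:avg}.

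The exponent $Q-D$ of $\bar G^k$ is at least $\dim\bar G^k$. So $a_w(n)\geq c_kn^{\dim\bar G^k}$ for all $n$, and the lemma follows. \hfill$\Box$

\medskip
Since $f_k=\E(f_{k+1}\mid X_k)$, the homomorphism $G^{k+1}\to G^k$ takes $L^{k+1}$ into $L^k$. So it induces a surjection $\bar G^{k+1}\to\bar G^k$. By Lemma \ref{l:dim}, after discarding finitely many $k$ all these surjections are isomorphisms of filtered groups. Denote the common group by $\bar G$ and {\it define $Q$ to be its weight}. Let $p_k:\g^k\to\bar\g$ be the projections of Lie algebras, and put
\[\Psi_k(X)=\big(p_k((\Ad\tau-1)^jX)\big)_{j\geq0}\ \in\ \bigoplus_{j\geq0}\bar\g_{j+1},\]
where $\tau$ defines the translation of $X_k$. The maps $\Psi_k$ are compatible with the projections $\g^{k+1}\to\g^k$.

\begin{lemma}\label{l:inj}
Each map $\Psi_k$ is injective.
\end{lemma}
{\sc Proof.} Let $\Psi_k(X)=0$. For $l\geq k$, take a lift $X'\in\g^l$ of $X$. Since $\Ad\tau$ is unipotent, $p_l(\Ad(\tau^i)X')=0$ for all $i\in\Z$. So the flow $\exp(tX')$ on $X_l$ preserves all functions $f_l\circ T^i$.

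Take $\phi\in L^2(X_k)$ and $\varepsilon>0$. By Lemma \ref{l:meas}, $\phi$ is at distance less than $\varepsilon$ from a polynomial in the coordinates of finitely many $F\circ T^i$. For large $l$, the same holds with $f_l$ in place of $F$. The flow preserves the measure and this last polynomial, so $\|\phi\circ\exp(tX)-\phi\|_2\leq2\varepsilon$. Hence $\exp(tX)$ acts trivially on $X_k$. Stabilizers of points are discrete, so $X=0$. \hfill$\Box$

\medskip
{\sc Proof of Theorem \ref{t:main}.} By Lemma \ref{l:inj},
\[\dim X_k\leq\sum_{j\geq1}\dim\bar G_j\leq\frac13\Big(3\dim\bar G_1+\sum_{j\geq2}(j+1)\dim\bar G_j\Big)=\frac Q3 .\]
If $Q>0$, let $r\geq1$ be the last index with $\bar G_r$ nontrivial. Then $Q\geq(r+1)(r+2)/2$. The map $\Psi_k$ vanishes on $\g^k_{r+1}$, so this algebra is zero and $X_k$ is $r$-step. Together with Lemma \ref{l:meas}, this proves the third statement.

By Lemma \ref{l:inj} again, the maps $G^{k+1}\to G^k$ are isomorphisms. So one group $G$ acts on $Z$, and all $L^k$ are the same subgroup $L$. The function $F=\lim f_k$ descends, up to a null set, to the compact inverse limit $Y$ of the $Y_k$. Its stabilizer in $\bar G$ lies in that of $f_k$ and is therefore discrete. Condition \eqref{e:avg} holds with $e(g)=\|F-F\circ g\|_2^2$, by the argument of Lemma \ref{l:dim}. So Proposition \ref{p:low}(b) applies to the projection to $Y$ of the sequence of Lemma \ref{l:proc}. It gives $a_w(n)\geq cn^Q$, which is the first statement and implies $Q\leq s$.

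Given $\varepsilon>0$, choose $k$ and a colouring $F'$ of $Y_k$, tame on each component, with $\nu(F\neq F')<\varepsilon$. This is possible since measurable subsets of a nilmanifold can be approximated by images of finite unions of boxes in exponential coordinates. By the ergodic theorem, almost every $u$ differs from the word $(F'(T^i\pi u))_{i\geq0}$ on a set of density less than $\varepsilon$. By Lemma \ref{l:cover}, the latter is a nil-word on $G/L\Lambda$, which has weight $Q$. Letting $\varepsilon$ run over a sequence tending to zero gives the second statement. \hfill$\Box$

\section{The case of uniformly recurrent words}
If $w$ is uniformly recurrent, then $X=X_w$ is minimal. Let $\pi:X\to X_\infty$ now denote the continuous map onto its maximal topological pro-nilfactor. This is an inverse limit of minimal nilsystems $X'_k$ \cite{ddmsy}. Recall that an extension of minimal systems is {\it almost one-to-one} if the points which are alone in their fibres form a residual set.

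\begin{claim}[{\cite[Theorem A]{ghswy}}]\label{c:top}
There are minimal almost one-to-one extensions $\sigma:X^*\to X$ and $\sigma':X^*_\infty\to X_\infty$, and a factor map $\pi^*:X^*\to X_\infty^*$ with $\pi\sigma=\sigma'\pi^*$, having the following property. For every $n\geq2$ and a residual set of $x\in X^*$, the orbit closure of $(x,\ldots,x)$ under $T\times T^2\times\cdots\times T^n$ is a union of fibres of $\pi^*\times\cdots\times\pi^*$.
\end{claim}

The first half of the next proof is the usual way of obtaining independence along progressions from this claim; compare \cite{cs,alv}.

\medskip
{\sc Proof of Theorem \ref{t:ur}.} Let $O$ be the closed set of those $y\in X_\infty^*$ for which the words of $\sigma((\pi^*)^{-1}y)$ do not all have the same letter at position 0. Suppose that $O$ has an interior point. By minimality, every orbit visits $O$ with gaps at most some $M$. Take $x$ as in Claim \ref{c:top}. The orbit closure contains the whole fibre through $(Tx,\ldots,T^nx)$. Reading the letters at position 0, we find at least $2^{\lfloor n/M\rfloor}$ words of the form $v_dv_{2d}\cdots v_{nd}$, where $v=\sigma x$ and $d\in\Z$. So $2a_w(n)+\#A\geq2^{\lfloor n/M\rfloor}$ for all $n\geq 2$, a contradiction.

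Thus $O$ is nowhere dense. By Baire's theorem, some $y$ lies outside all sets $T^iO$ and is alone in its $\sigma'$-fibre. Then $\pi^{-1}(\sigma'y)=\sigma((\pi^*)^{-1}y)$ consists of one word $u$, which has the same factors as $w$. Let $U_a$ be the set of points of $X_\infty$ all of whose preimages have the letter $a$ at position 0. These sets are open and disjoint, and $T^i\sigma'y\in U_{u_i}$. So $u$ is a coding of $X_\infty$.

Now take any ergodic measure $\mu$ on $X$. Minimal nilsystems are uniquely ergodic, so each $X'_k$ is a nilsystem factor of $(X,\mu,T)$. By Claim \ref{c:hk}, we may carry out the proof of Theorem \ref{t:main} with $X_k$ lying above $X'_k$. Hence $\dim X'_k\leq Q/3\leq s/3$, where $a_w(n)\geq cn^Q$.

If $\liminf a_w(n)/n^3=0$, then $Q<3$ and all $X'_k$ are finite. In their inverse limit, every point returns to each of its neighbourhoods along an arithmetic progression. So $u$ is Toeplitz.

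If $\liminf a_w(n)/n^6=0$, then $Q<6$. So all $X_k$ are 1-step nilsystems of dimension at most one, that is, rotations. The same holds for their factors $X'_k$. Hence $X_\infty$ is a rotation of a compact abelian group of dimension at most one. \hfill$\Box$

\end{document}
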